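\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\iso}{\mathsf{iso}}
\newcommand{\Witt}{\mathrm{W}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Symplectic $L_\infty$ algebroids of arbitrary shift}
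\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify $n$-shifted symplectic $L_\infty$ algebroids and their higher symmetries for every $n\ge1$, extending the classification of Pym and Safronov for $n\le2$. For even $n$, every such algebroid on an affine manifold is equivalent to a strictly symplectic graded manifold whose Hamiltonian solves a master equation twisted by a closed $(n+2)$-form. For odd $n$, it is equivalent to a graded Dirac structure, and if $n\ge3$ it has a strictly symplectic model exactly when a class in a Witt group vanishes. Every Witt class occurs. The full $\infty$-groupoid is obtained by inverting strict morphisms between these models. The results hold for smooth manifolds, complex manifolds and smooth varieties.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction}

There are two notions of a symplectic structure of degree $n$ on an $L_\infty$ algebroid $\cL$ over a manifold $X$. The first is a closed, invariant and nondegenerate two-form on the NQ manifold $M=\cL[1]$. Such a structure is encoded by a function $\Theta$ with $\{\Theta,\Theta\}=0$ \cite{Roy,Sev}, and it is the input of the AKSZ construction \cite{AKSZ}. The second is an $n$-shifted symplectic structure on the quotient $[X/\cL]$ in the sense of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}, for which closure and nondegeneracy hold only up to homotopy. Only the second notion is invariant under quasi-isomorphisms. Its objects form an $\infty$-groupoid $\SA_n(X)$.

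Pym and Safronov \cite{PS} determined $\SA_n(X)$ for $n\le2$. They found transversely symplectic foliations for $n=0$, Dirac structures in exact Courant algebroids for $n=1$, and twisted Courant algebroids for $n=2$. In the last case the two-form can be made strictly nondegenerate, which they describe as a feature that fails in general for the other shifts. We know of no classification for any $n\ge3$.

In this paper we treat all positive shifts. It turns out that strict nondegeneracy can be achieved for every even $n\geq 2$, and that for odd $n\ge3$ there is exactly one obstruction. Following \cite{PS}, we call a manifold affine if it is a $C^\infty$ manifold, a Stein manifold or a smooth affine variety.

\begin{theorem}[see Theorem \ref{thm:main} and Section \ref{sec:examples}]
Let $U$ be an affine manifold, and let $M$ be an $n$-shifted symplectic $L_\infty$ algebroid on $U$.
\begin{enumerate}
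\item If $n\ge2$ is even, then $M$ is equivalent to a twisted symplectic NQ manifold. This is a symplectic N-manifold of degree $n$ with a function $\Theta$ of degree $n+1$ and a closed form $K\in\Omega^{n+2}(U)$ such that
\[
\tfrac12\{\Theta,\Theta\}=a^*K,
\]
where $a$ is the anchor.
\item If $n=2m+1$ is odd, then $M$ is equivalent to a Dirac structure in $\EE_K(N)$. Here $N$ is an N-manifold with coordinates in degrees at most $m$, and $\EE_K(N)$ is $T[1]T^*[n]N$ with its symplectic form twisted by a closed form $K\in\Omega^{n+2}(U)$.
\item If $n\ge3$ is odd, then $M$ is equivalent to a twisted symplectic NQ manifold if and only if the class of its tangent complex in the Witt group $\Witt^{n-2}(U)$ vanishes. Every element of this group occurs. The group is nonzero for $U=S^1$ if $n\equiv3\pmod4$, and for $U=S^3$ if $n\equiv1\pmod4$.
\end{enumerate}
\end{theorem}

Table \ref{tab} continues the table of \cite{PS} to all higher shifts. In particular, in even degrees the symplectic NQ manifolds of Roytenberg and \v{S}evera account for all algebroids whose quotient map is isotropic.

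\begin{table}[h]
\caption{Models for $n$-shifted symplectic algebroids on an affine manifold}\label{tab}
\begin{center}\def\arraystretch{1.2}
\begin{tabular}{c|>{\centering\arraybackslash}m{3.4cm}>{\centering\arraybackslash}m{3.2cm}c}
 & \multicolumn{3}{c}{Structure on the quotient map $U\to[U/\cL]$}\\
Shift & None & Isotropic & Lagrangian\\ \hline
$n\ge2$ even & Twisted symplectic NQ manifold & Symplectic NQ manifold & $T^*[n]U$\\ \hline
$n\ge3$ odd & Dirac structure in $\EE_K(N)$ & Dirac structure in $\EE_0(N)$ & $T^*[n]U$
\end{tabular}
\end{center}
\end{table}

For $n\ge3$ these models are not unique up to isomorphism, because there are nonzero acyclic symplectic vector spaces $V_r$ by which they can be multiplied. Our second result says that after such a multiplication, all equivalences and all higher homotopies become strict. The models form a simplicial category $\NF_n(U)$, whose morphisms preserve the two-forms exactly, up to a gauge transformation by a form on $U$.

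\begin{theorem}[see Theorem \ref{thm:main} and Proposition \ref{prop:maps}]
For every $n\ge1$, the space $\SA_n(U)$ is the classifying space of $\NF_n(U)$. The space of equivalences between two models $M$ and $M'$ is $\colim_r\NF_n(M,M'\times V_r)$. For an arbitrary manifold $X$, the space $\SA_n(X)$ is the homotopy limit of these classifying spaces over the affine open subsets of $X$.
\end{theorem}

For $n\le2$ the space $V_r$ is a point, and we obtain another form of the theorems of \cite{PS}. That paper also classifies Lagrangians supported on submanifolds. In higher shifts we treat only the Lagrangian structures on the quotient map.

We use the homotopy transfer theorem and the normalized closed forms of \cite{PS}, and Lemma \ref{lm:surgery} develops their argument for $n=2$ by means of Ranicki's algebraic surgery \cite{Ran80,Ran92}. Twisted master equations are known from sigma models with Wess--Zumino terms \cite{HS,IX,Ike,Cha}. Lagrangian Q-submanifolds are used as higher Dirac structures in \cite{Sev,Cue}. Shifted symplectic structures on NQ manifolds are compared with shifted Poisson structures in \cite{Pri}. For negative shifts there are local Darboux theorems due to Brav, Bussi and Joyce \cite{BBJ} and to Bouaziz and Grojnowski \cite{BG}, and the latter use a Witt class as the obstruction to a Lagrangian foliation. Stabilization by acyclic factors appears in the work of Felder and Kazhdan \cite{FK}. The device of writing a form as $\sum\dd p\,\dd q$ in order to absorb it in an extra factor is familiar from the work of Gotay and Tuynman \cite{GT}.

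\section{Basics of shifted symplectic algebroids}

A \defterm{manifold} is a $C^\infty$ manifold, a complex manifold or a smooth variety in characteristic zero, and $\KK$ denotes the ground field. We fix an affine manifold $U$ and put $R=\cO(U)$. Vector bundles are identified with finitely generated projective $R$-modules, and subbundles with direct summands. We also fix finitely many functions $x^i\in R$ whose differentials generate $\Omega^1(U)$.

\subsection{Algebroids and their forms}

An \defterm{N-manifold} $M$ over $U$ is given by a graded commutative algebra $\cO(M)$ that is isomorphic to the symmetric $R$-algebra of a vector bundle graded in finitely many positive degrees. It is an \defterm{NQ manifold} if it carries a vector field $Q$ of degree one with $Q^2=0$. As in \cite[\S2]{PS}, we identify an $L_\infty$ algebroid $\cL$ with the NQ manifold $\cL[1]$. All maps are the identity on $U$.

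Let $I=I_M$ be the ideal of functions of positive degree, and let $C(M)$ be the restriction of the tangent complex to $U$. It consists of $\cT_U$ in degree zero and $(I/I^2)^\vee=\cL[1]$ in negative degrees. A map is a \defterm{quasi-isomorphism} if it induces one on these complexes. We use the following form of homotopy transfer.

\begin{thm}[{\cite[\S2.3]{PS}}]\label{thm:transfer}
Let $M$ be an NQ manifold and $C'$ a bounded complex of vector bundles in nonpositive degrees. Every quasi-isomorphism $C'\to C(M)$ that is the identity in degree zero is the tangent map of a map of NQ manifolds $M'\to M$.
\end{thm}

A form on $M$ has a form degree and an internal degree, and signs are governed by their sum, the total degree. We write $\iota=\iota_Q$, which is even, and $\delta=L_Q=\iota\dd-\dd\iota$. The total differential is $D=\dd+\delta$. Cartan's formulae give
\[
[\delta,\iota]=2\iota_{Q^2}=0,\qquad De^\iota=e^\iota\dd.
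\]
The Euler vector field $\xi$ satisfies $\dd\iota_\xi+\iota_\xi\dd=q$ in internal degree $q$. Hence a $\dd$-closed form of positive internal degree is $\dd$-exact.

Reducing a two-form $\beta$ modulo $I$ gives a graded skew-symmetric \defterm{pairing} $\bar\beta\in\wedge^2C(M)^\vee$, and $\beta\mapsto\bar\beta$ is a chain map. For $H\in\Omega^k(U)$ we put
\[
H_{(p)}=\frac{\iota^{k-p}H}{(k-p)!},\qquad jH=\sum_{p\ge2}H_{(p)}.
\]
The $p$-form $H_{(p)}$ depends only on the anchor, that is, on $Q|_R$. The function $H_{(0)}$ is the pullback $a^*H$ along the anchor.

Let $Z(M)$ be the complex of $\dd$-closed two-forms of positive internal degree. Let $Z_0(M)\subset Z(M)$ be the span of the forms $\dd u\,\dd v$ with $u,v\in I$. Part (1) of the next lemma is a version of the normalization theorem of \cite[\S3.4]{PS}.

\begin{lm}\label{lm:forms}
\begin{enumerate}
\item For $\beta\in Z(M)$ and $H\in\Omega^{\ge2}(U)$ we have
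\[
D(\beta+jH)=\delta\beta-\dd H_{(1)}+j\dd H.
\]
The inclusion of $Z(M)\oplus j\Omega^{\ge2}(U)$ in $(\Omega^{\ge2}(M),D)$ is a quasi-isomorphism. So is the inclusion of $Z(M)$ in the kernel of restriction to $U$.
\item Every pairing of positive degree has the form $\bar\beta$ with $\beta\in Z(M)$.
\item $Z(M)=Z_0(M)+\sum_i\dd I\cdot\dd x^i$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The formula is the part of $De^\iota H=e^\iota\dd H$ of form degree at least two. Both complexes surject onto $\Omega^{\ge2}(U)$, so it suffices to compare the kernels. In each positive internal degree, the complex $(\Omega^{\ge2}(M),\dd)$ is a resolution of the closed two-forms, and the claim follows.

(2) Lift the pairing to a two-form $\beta_0$ of degree $q>0$, and put $\beta=\dd\iota_\xi\beta_0/q$. Then $\beta_0-\beta=\iota_\xi\dd\beta_0/q$ vanishes modulo $I$.

(3) Write $\beta=\dd\alpha$. The one-form $\alpha$ is a sum of terms $u\,\dd v$, $u\,\dd x^i$ and $f\,\dd u$ with $u,v\in I$ and $f\in R$. Modulo exact forms, a term of the third kind is a sum of terms of the second kind.
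\end{proof}

\subsection{The space of symplectic algebroids}

An \defterm{$n$-shifted symplectic algebroid} is an NQ manifold $M$ with a $D$-cocycle $\varpi\in\Omega^{\ge2}(M)$ of total degree $n+2$, such that the pairing $\bar\varpi$ of its two-form component gives a quasi-isomorphism $C(M)\to C(M)^\vee[n]$.

Let $\Omega_k$ be the algebra of polynomial forms on the $k$-simplex. A \defterm{$k$-simplex of maps} $f\colon M\to M'$ is an $\Omega_k\otimes R$-linear morphism of dg algebras
\[
f^*\colon\Omega_k\otimes\cO(M')\to\Omega_k\otimes\cO(M)
\]
that sends $I_{M'}$ into $\Omega_k\otimes I_M$. It acts on the $\Omega_k$-linear de Rham algebras. In this context we include the differential of $\Omega_k$ in $\delta$ and in $D$. Since $f^*$ respects the anchors, it fixes the forms $H_{(p)}$.

The $\infty$-groupoid $\SA_n(U)$ of \cite[\S4.1]{PS} is presented by the following simplicial category. Its objects are the $n$-shifted symplectic algebroids. A $k$-simplex of $\Map(M,M')$ is a pair $(f,\eta)$, where $f$ is a $k$-simplex of maps whose vertices are quasi-isomorphisms, and $\eta\in\Omega_k\otimes\Omega^{\ge2}(M)$ has total degree $n+1$ and satisfies
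\[
f^*\varpi'-\varpi=D\eta.
\]
Composition is $(f',\eta')(f,\eta)=(f'f,\eta+f^*\eta')$.

Adding an isotropic structure on the quotient map gives an $\infty$-groupoid $\SA_n^\iso(U)$. Restriction of forms to $U$ is surjective, so it is presented by requiring $\varpi$ and $\eta$ to restrict to zero on $U$; see \cite[\S5.3]{PS}. For an arbitrary manifold $X$, both $\SA_n(X)$ and $\SA_n^\iso(X)$ are defined as homotopy limits over the affine open subsets.

\section{Normal forms}

From now on $n\ge1$ and $m=\lfloor n/2\rfloor$.

\begin{defn}\label{def:normal}
A \defterm{normal form} of shift $n$ consists of an NQ manifold $M$, a form $\omega\in Z(M)$ of internal degree $n$, and a closed form $K\in\Omega^{n+2}(U)$, such that
\begin{equation}\label{eq:closure}
\delta\omega=\dd K_{(1)}.
\end{equation}
We require $\bar\omega\colon C(M)\to C(M)^\vee[n]$ to be a quasi-isomorphism, and to be an isomorphism in every degree, except possibly in degrees $-m-1$ and $-m$ when $n$ is odd. The normal form is \defterm{strict} if $\bar\omega$ is an isomorphism in all degrees.
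\end{defn}

By Lemma \ref{lm:forms}, a normal form gives a shifted symplectic structure $\varpi=\omega+jK$, with pairing $\bar\omega$. We now describe the normal forms geometrically, without any reference to homotopies.

\subsection{Twisted symplectic NQ manifolds}

Let $n\ge2$, and let $(M,\omega)$ be a symplectic N-manifold of degree $n$, so that $\omega$ is $\dd$-closed and $\bar\omega$ is an isomorphism. Define Hamiltonian vector fields by $\iota_{X_f}\omega=\dd f$. For a function $\Theta$ of degree $n+1$, put $\{\Theta,\Theta\}=X_\Theta\Theta$, and let $a$ be the anchor of $X_\Theta$.

\begin{defn}
A \defterm{twisted symplectic NQ manifold} is a tuple $(M,\omega,\Theta,K)$, where $K\in\Omega^{n+2}(U)$ is closed and $\frac12\{\Theta,\Theta\}=a^*K$.
\end{defn}

\begin{prop}\label{prop:master}
For $n\ge2$, the equation
\begin{equation}\label{eq:ham}
\iota_Q\omega+K_{(1)}=\dd\Theta
\end{equation}
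gives a bijection between strict normal forms and twisted symplectic NQ manifolds.
\end{prop}

\begin{proof}
Fix $(M,\omega,K)$. For any vector field $Q$ of degree one, \eqref{eq:closure} says that the left side of \eqref{eq:ham} is closed. It is therefore equivalent to \eqref{eq:ham} for a unique $\Theta$.

Write $K_{(1)}=\sum u_i\,\dd x^i$ and $X=X_\Theta$. Then \eqref{eq:ham} says that $Q=X-Y$, where $Y=\sum u_iX_{x^i}$. The fields $X_{x^i}$ have degree $-n$, so $Y$ kills the functions of degree at most one. Hence $Q$ and $X$ have the same anchor, so $Q$ is determined by $\Theta$. Moreover $Q^2=X^2$ on $R$. It remains to show that $Q^2=0$ if and only if $X\Theta=2K_{(0)}$.

Suppose first that $Q^2$ vanishes on $R$. Then $[\delta,\iota]=2\iota_{Q^2}$ kills all the forms $\iota^kK$. Expanding $[\iota^{n+2},\dd]K$ therefore gives $\delta K_{(1)}=-\dd K_{(0)}$. We also have
\[
\iota K_{(1)}=(n+2)K_{(0)},\qquad Y\Theta=\iota_Y\iota_X\omega=\iota_XK_{(1)}=(n+2)K_{(0)}.
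\]
It follows that
\begin{align*}
2\iota_{Q^2}\omega&=\delta(\dd\Theta-K_{(1)})-\iota\dd K_{(1)}\\
&=-\dd(Q\Theta)-2\delta K_{(1)}-(n+2)\dd K_{(0)}
=-\dd\bigl(X\Theta-2K_{(0)}\bigr).
\end{align*}
This proves the equivalence under our assumption.

The assumption certainly holds if $Q^2=0$. Suppose instead that $X\Theta=2K_{(0)}$. The same computation with $K=0$ needs no assumption, and gives $2\iota_{X^2}\omega=-\dd(X\Theta)$. So for $x\in R$ we have $X^2x=\pm X_x(K_{(0)})$. This vanishes, because $K_{(0)}$ is a polynomial in functions of degree at most one. Thus the assumption holds in this case too.
\end{proof}

\begin{ex}
Let $A$ be a Lie algebroid and $n\ge2$. On $T^*[n]A[1]$ take $\Theta=\Theta_A+h$, where $\Theta_A$ generates the cotangent lift of $\dd_A$ and $h\in\wedge^{n+1}A^\vee$. The twisted master equation is $\dd_Ah=a^*K$. These are the targets studied in \cite{Ike}, and in \cite{Cue} for $K=0$. \qed
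\end{ex}

\subsection{Graded Dirac structures}\label{sec:dirac}

Let $n=2m+1$, and let $N$ be an N-manifold generated in degrees at most $m$. Put $P=T^*[n]N$, with tautological one-form $\lambda$ and symplectic form $\omega_P=\dd\lambda$. The NQ manifold $T[1]P$ has the property that NQ maps $M\to T[1]P$ correspond to maps of N-manifolds $M\to P$. For closed $K\in\Omega^{n+2}(U)$, let
\[
\EE_K(N)=\bigl(T[1]P,\ \delta\omega_P-\dd K_{(1)}\bigr).
\]
This two-form is $\dd$-closed, and it is $\delta$-closed because $\delta K_{(1)}=-\dd K_{(0)}$. Its pairing on $C(P)\oplus C(P)[1]$ is the duality between the two summands given by $\bar\omega_P$. Hence $\EE_K(N)$ is a symplectic NQ manifold of degree $n+1$. For $n=1$ we have $N=U$, and it encodes an exact Courant algebroid.

\begin{defn}
A \defterm{Dirac structure} in $\EE_K(N)$ is a Lagrangian Q-submanifold $M$ over $U$ such that $\cO(N)\to\cO(M)$ is an isomorphism in degrees at most $m$.
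\end{defn}

Here Lagrangian means that the form vanishes on $M$ and that $C(M)$ is its own orthogonal.

\begin{prop}\label{prop:dirac}
If $M\subset\EE_K(N)$ is a Dirac structure, then $(M,\omega_P|_M,K)$ is a normal form of shift $n$. Every normal form of odd shift arises in this way.
\end{prop}

\begin{proof}
Consider an NQ manifold $M$ and a map $g\colon M\to P$ such that $\cO(N)\to\cO(M)$ is an isomorphism in degrees at most $m$. Put $\omega=g^*\omega_P$. The symplectic form vanishes under the lift $\tilde g\colon M\to\EE_K(N)$ exactly when \eqref{eq:closure} holds. Assuming this, we claim that $\tilde g$ is a Lagrangian embedding if and only if $\bar\omega$ satisfies the conditions of Definition \ref{def:normal}.

Write $C=C(M)$, with differential $\partial$, and $B=C(N)$. Then $C(P)=B\oplus B^\vee[n]$, where the two summands lie in degrees $\ge-m$ and $\le-m-1$. The tangent map $\bar g$ is the identity $C^k=B^k$ for $k\ge-m$, and it is $\bar\omega$ in lower degrees. The tangent map of $\tilde g$ is $c\mapsto(\bar gc,\pm\bar g\partial c)$.

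For $k\ge-m$, the image of $C^k$ in $B^k\oplus B^{k+1}$ is a graph over $B^k$. Its orthogonal in $(B^{k+1})^\vee\oplus(B^k)^\vee$ is a graph over $(B^{k+1})^\vee$. So $C^{-n-1-k}$ maps isomorphically to this orthogonal exactly when $\bar\omega$ is an isomorphism in degree $-n-1-k$. By skew-symmetry, these conditions together say that $\bar\omega$ is an isomorphism outside degrees $-m-1$ and $-m$.

Now put $F=C^{-m}$ and $G=C^{-m-1}$. Given the preceding conditions, $\bar\omega$ is a quasi-isomorphism if and only if its middle part gives an exact sequence
\begin{equation}\label{eq:middle}
0\to G\xrightarrow{(\partial,\bar\omega)}F\oplus F^\vee\to G^\vee\to0.
\end{equation}
This says that $G$ embeds as a Lagrangian subbundle, which is the remaining condition on $\tilde g$. The claim follows.

Finally, given a normal form, let $\cO(N)\subset\cO(M)$ be generated by the functions of degree at most $m$. Write $\omega=\dd\alpha$. In a term $u\,\dd v$ of $\alpha$ with $|v|>m$ we have $|u|\le m$, and modulo exact forms we may replace this term by $\pm v\,\dd u$. So we can take $\alpha\in\cO(M)\otimes_{\cO(N)}\Omega^1(N)$. Then $\alpha=g^*\lambda$ for a map $g\colon M\to P$ over $N$, and the claim applies.
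\end{proof}

\subsection{Strict morphisms}

Normal forms are the objects of a simplicial category $\NF_n(U)$. A $k$-simplex of $\NF_n(M,M')$ is a pair $(f,H)$. Here $f$ is a $k$-simplex of maps whose vertices are quasi-isomorphisms, and $H\in\Omega_k\otimes\Omega^{\ge2}(U)$ has total degree $n+1$. They satisfy
\begin{equation}\label{eq:strict}
K'-K=(\dd+\dd_\Delta)H,\qquad f^*\omega'=\omega-\dd H_{(1)},
\end{equation}
where $\dd_\Delta$ is the differential of $\Omega_k$. Under composition the forms $H$ are added. By Lemma \ref{lm:forms}, the assignment $(f,H)\mapsto(f,jH)$ is a simplicial functor $\NF_n(U)\to\SA_n(U)$. Let $\NF_n^\iso(U)$ be the subcategory defined by $K=0$ and $H=0$. Its morphisms preserve $\omega$ exactly, and it maps to $\SA_n^\iso(U)$.

We next define the stabilizing factors. For each $1\le e\le n-2$, take $r$ pairs of generators $(q,p)$ of degrees $e$ and $n-1-e$, and freely adjoin $Qq$ and $Qp$. This gives an acyclic NQ manifold $V_r$ over a point. Put
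\[
b_r=\sum\dd p\,\dd q.
\]
The form $\delta b_r$ pairs $Qp$ with $q$ and $p$ with $Qq$, so it is symplectic of degree $n$. For a normal form $(M,\omega,K)$, we obtain normal forms
\[
M_r=(M\times V_r,\ \omega-\delta b_r,\ K),
\]
which are strict if $M$ is. The inclusions $M_r\to M_{r+1}$ are morphisms in $\NF_n(U)$. They are compatible with the morphisms $(\mathrm{pr},b_r)\colon M_r\to M$ in $\SA_n(U)$.

\section{Poincar\'e complexes}

In this section all complexes are bounded complexes of vector bundles, and $C^*=C^\vee[n]$. An acyclic complex is contractible. Hence maps out of it lift along surjections, and maps into it extend along inclusions of subbundles. We also use the following elementary fact: if the cohomology of a complex vanishes above degree $c$, then the complex is the direct sum of a complex in degrees $\le c$ and an acyclic complex in degrees $\ge c$.

\subsection{Witt classes and reduction}

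A \defterm{Poincar\'e complex} is a complex $C$ with a cocycle $\phi\in\wedge^2C^\vee$ of degree $n$ that induces a quasi-isomorphism $C\to C^*$. It is \defterm{strict} if this map is an isomorphism. An \defterm{equivalence} is a quasi-isomorphism that preserves the pairings up to a coboundary. A homotopy inverse of an equivalence is again an equivalence.

A Poincar\'e complex is \defterm{metabolic} if there are a map $\ell\colon S\to C$ and a null-homotopy of $\ell^*\phi$ making $S\to C\to S^*$ a fibre sequence. Two Poincar\'e complexes are \defterm{cobordant} if $(C\oplus C',\phi\oplus-\phi')$ is metabolic. This is an equivalence relation, implied by equivalence, and its classes form a group \cite{Ran80,Ran92}. In the indexing of \cite{Bal} it is the Witt group $\Witt^{n-2}(U)$. Thus the class $w(C)$ vanishes exactly when $C$ is metabolic. For a shifted symplectic algebroid we put $w(M)=w(C(M),\bar\varpi)$, which is an invariant of its equivalence class.

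Let $S\subset C$ be an \defterm{isotropic} subcomplex, that is, a subcomplex of subbundles on which $\phi$ vanishes. We call it \defterm{regular} if $C\to S^*$ is surjective. The kernel $S^\perp$ then gives a filtration of $C$ with graded pieces
\[
S,\qquad E=S^\perp/S,\qquad S^*.
\]
The map $C\to C^*$ respects this filtration and its dual, and it is an isomorphism on the two outer pieces. Hence the \defterm{reduction} $E$ is a Poincar\'e complex, and $C\to C^*$ is an isomorphism in every degree in which $E\to E^*$ is. The map $S^\perp\to C\oplus E$ is a cobordism, so $w(E)=w(C)$.

\begin{lm}\label{lm:surgery}
Let $S\subset C$ be an isotropic subcomplex of a Poincar\'e complex.
\begin{enumerate}
\item There is a Poincar\'e complex $C'$ containing $S$ as a regular isotropic subcomplex, with an equivalence $C'\to C$ that is the identity on $S$.
\item If $S$ is regular in $C$ and $(E',\phi')$ is equivalent to its reduction, then $C'$ can be chosen to have reduction exactly $(E',\phi')$.
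\end{enumerate}
\end{lm}

\begin{proof}
(1) Choose a surjection $Y\to S^*$ from an acyclic complex, and lift it to $Y\to C^*$. By skew-symmetry the lift defines a cocycle $\chi$ on $C'=C\oplus Y$ that vanishes on $C\times C$ and on $Y\times Y$. Give $C'$ the pairing $\phi+\chi$. The inclusion of $C$ is an equivalence, so the projection to $C$ is one too. The map $C'\to S^*$ is already surjective on $Y$.

(2) Choose an equivalence $E'\to E$. After adding to $C$ the cone of the identity of $E'$, with zero pairing, we may assume that it is an inclusion of subbundles. Then $E=E'\oplus Y$ with $Y$ acyclic. Extend the projection $E\to Y$ to a chain map $C/S\to Y$, and let $C'$ be the kernel of the composite $C\to Y$.

The inclusion $C'\subset C$ is a quasi-isomorphism, and $S\subset C'$. Since $S^\perp$ surjects onto $Y$, the map $C'\to S^*$ is surjective. The reduction is $E'$, with a pairing of the form $\phi'+\partial\eta$. Extend $\eta$ to $C'/S$ using a graded splitting, and subtract its coboundary from the pairing of $C'$. As $S$ is a subcomplex, this does not change the map $C'\to S^*$. The pairing on the reduction is now $\phi'$.
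\end{proof}

\subsection{Strictification}

\begin{lm}\label{lm:middle}
Let $C$ be a Poincar\'e complex, and let $S\subset C$ be the part in degrees greater than $-m$. Then $S$ is isotropic. Once it has been made regular, its reduction is equivalent to a Poincar\'e complex in degrees $[m-n,-m]$. In particular, every Witt class has a representative in these degrees.
\end{lm}

\begin{proof}
The subcomplex $S$ is isotropic because $-2m+2>-n$. The reduction $E$ is the fibre of $C/S\to S^*$. Here $C/S$ has cohomology in degrees $\le-m$, and $S^*$ lies in degrees $<m-n$. So $E$ has no cohomology above degree $-m$, and by duality $E^\vee$ has none above degree $n-m$. Now split off acyclic summands, first from $E$ and then from its dual.
\end{proof}

\begin{lm}\label{lm:odd}
Let $n$ be odd. A strict Poincar\'e complex has Witt class zero. Conversely, a Poincar\'e complex $E$ in degrees $[-m-1,-m]$ with $w(E)=0$ is equivalent to a strict one in the same degrees.
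\end{lm}

\begin{proof}
A strict complex is metabolic, with $S$ its part in degrees $\ge-m$.

For the converse, choose $\ell\colon S\to E$ as in the definition of a metabolic complex. After adding an acyclic complex with zero pairing to $E$, we may assume that $\ell$ is an inclusion of subbundles. Extend the null-homotopy to $E$ and subtract its coboundary from the pairing. Now $S$ is isotropic and $E/S\to S^*$ is a quasi-isomorphism. By Lemma \ref{lm:surgery} we may make $S$ regular, with zero reduction. Thus $E$ is equivalent to a strict complex $E_1$, possibly of larger amplitude.

Suppose that the top degree $c$ of $E_1$ is greater than $-m$. As there is no cohomology in that degree, $E_1$ has an acyclic summand $Y$ in degrees $c-1$ and $c$ with $Y^c=E_1^c$. It is isotropic because $2(c-1)>-n$, and regular because $E_1$ is strict. Its reduction is strict, equivalent to $E_1$, and has smaller top degree. Repeating this, we reach a strict complex in degrees $\le-m$. By duality it lies in degrees $[-m-1,-m]$.
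\end{proof}

\begin{prop}\label{prop:linear}
Let $C$ be a Poincar\'e complex in nonpositive degrees. There is an equivalence $(C',\phi')\to C$, equal to the identity in degree zero, such that $C'$ lies in degrees $[-n,0]$ and $\phi'$ satisfies the conditions of Definition \ref{def:normal}. If $n\ge3$ is odd and $w(C)=0$, then $C'$ can be chosen strict.
\end{prop}

\begin{proof}
If $n=1$, then $C^\vee$ has no cohomology above degree one. So we can split off from $C$ an acyclic summand in negative degrees, leaving a complex in degrees $[-1,0]$.

If $n\ge2$, take $S$ as in Lemma \ref{lm:middle}; it contains $C^0$. By Lemma \ref{lm:surgery} we obtain $C'$ with graded pieces $S$, $E'$ and $S^*$, where $E'$ lies in degrees $[m-n,-m]$. The pieces $E'$ and $S^*$ lie in negative degrees, so $C'\to C$ is the identity in degree zero. If $n$ is even, then $E'$ is concentrated in one degree and is therefore strict. If $n$ is odd, it can fail to be strict only in the two middle degrees. If moreover $w(C)=0$, then $w(E')=0$, and we can choose $E'$ strict by Lemma \ref{lm:odd}.
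\end{proof}

\section{Classification of shifted symplectic structures}

We write $|\NF_n(U)|$ for the classifying space of the simplicial category $\NF_n(U)$, that is, the $\infty$-groupoid obtained by inverting all of its morphisms.

\begin{thm}\label{thm:main}
Let $n\ge1$, and let $U$ be an affine manifold.
\begin{enumerate}
\item Every $n$-shifted symplectic algebroid $M$ on $U$ is equivalent to a normal form. For odd $n\ge3$, it is equivalent to a strict one if and only if $w(M)=0$.
\item The functor $|\NF_n(U)|\to\SA_n(U)$ is an equivalence. For odd $n\ge3$, the classifying space of the full subcategory of strict normal forms is equivalent to the union of the components on which $w=0$.
\item The same statements hold for $\NF_n^\iso(U)$ and $\SA_n^\iso(U)$.
\end{enumerate}
Consequently, for any manifold $X$ we have $\SA_n(X)\simeq\lim_{U\subset X}|\NF_n(U)|$, where the homotopy limit is over the affine open subsets, and likewise in the isotropic case.
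\end{thm}

Together with Propositions \ref{prop:master} and \ref{prop:dirac}, this gives the descriptions in the introduction. We deal with objects first and then with morphisms.

\subsection{Objects}\label{sec:objects}

Let $(M,\varpi)$ be an $n$-shifted symplectic algebroid. Choose $(C',\phi')\to C(M)$ as in Proposition \ref{prop:linear}. By Theorem \ref{thm:transfer}, it is the tangent map of a quasi-isomorphism $g\colon M'\to M$. By Lemma \ref{lm:forms}(1), the cocycle $g^*\varpi$ is cohomologous to one of the form $\omega+jK$, where $K$ is closed and \eqref{eq:closure} holds. The pairing $\bar\omega$ is cohomologous to $\phi'$.

For $n=1$ this is already a normal form. For $n\ge2$, write $\phi'-\bar\omega=\partial\eta$. The pairing $\eta$ has degree $n-1>0$, so Lemma \ref{lm:forms}(2) gives $\beta\in Z(M')$ with $\bar\beta=\eta$. Then $(M',\omega+\delta\beta,K)$ is a normal form with pairing $\phi'$, and it is equivalent to $M$.

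If $n\ge3$ is odd and $w(M)=0$, we can take $\phi'$ strict. Conversely, a strict model forces $w(M)=0$ by Lemma \ref{lm:odd}. This proves part (1). If $\varpi$ vanishes on $U$, then the last assertion of Lemma \ref{lm:forms}(1) lets us take $K=0$ and use only homotopies that vanish on $U$. This proves the isotropic version.

\subsection{Morphisms}

Let $M$ and $M'$ be normal forms. Composing with the morphisms $(\mathrm{pr},b_r)\colon M'_r\to M'$ gives a map
\begin{equation}\label{eq:stable}
\colim_r\NF_n(M,M'_r)\to\Map(M,M'),
\end{equation}
which is natural in $M$.

\begin{prop}\label{prop:maps}
The map \eqref{eq:stable} is a weak equivalence, and so is its isotropic analogue.
\end{prop}

Let $\Map_1\subset\Map(M,M')$ consist of the simplices $(f,\beta+jH)$ with $\beta\in\Omega_k\otimes Z(M)$. By Lemma \ref{lm:forms}, these are the triples $(f,H,\beta)$ such that
\begin{equation}\label{eq:map1}
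K'-K=(\dd+\dd_\Delta)H,\qquad f^*\omega'=\omega-\dd H_{(1)}+\delta\beta.
\end{equation}
Let $\Map_0\subset\Map_1$ be defined by $\beta\in\Omega_k\otimes Z_0(M)$.

A $k$-simplex of maps $M\to V_r$ is an arbitrary family of elements $p,q\in\Omega_k\otimes I_M$ of the prescribed degrees. Comparing \eqref{eq:strict} with \eqref{eq:map1}, we see that a simplex of $\NF_n(M,M'_r)$ is a tuple $(f,H,p,q)$ such that $(f,H,\sum\dd p\,\dd q)$ lies in $\Map_0$. So \eqref{eq:stable} factors as
\[
\colim_r\NF_n(M,M'_r)\xrightarrow{\ \rho\ }\Map_0\subset\Map_1\subset\Map(M,M').
\]
The next three lemmas show that each of these maps is a weak equivalence, which proves the proposition. In the isotropic case the proofs are the same, with $K=K'=H=0$.

\begin{lm}
The inclusion $\Map_1\subset\Map(M,M')$ is a weak equivalence.
\end{lm}

\begin{proof}
By Lemma \ref{lm:forms}(1), the subcomplex $Z(M)\oplus j\Omega^{\ge2}(U)$ has an acyclic complement $Y$ in the complex of vector spaces $\Omega^{\ge2}(M)$. For every $f$, the form
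\[
f^*\varpi'-\varpi=(f^*\omega'-\omega)+j(K'-K)
\]
has no component in $\Omega_k\otimes Y$. Hence $\Map(M,M')$ is the product of $\Map_1$ and the simplicial vector space of $(n+1)$-cocycles in $\Omega_\bullet\otimes Y$. The latter is contractible, since $Y$ is.
\end{proof}

\begin{lm}
The subset $\Map_0$ is a deformation retract of $\Map_1$.
\end{lm}

\begin{proof}
If $n=1$, then $\beta=0$ for degree reasons, so assume that $n\ge2$. The pairing of $\omega'$ between degrees $-n$ and $0$ is perfect. Hence there are vector fields $X_i$ of degree $-n$ on $M'$ with $\iota_{X_i}\omega'=\dd x^i$. They kill all functions of degree at most one.

Adjoin to $\cO(M')$ generators $y_i$ of degree $n-1$ and $z_i=Qy_i$ of degree $n$. Extend the $X_i$ by zero on these generators. Put $s=\sum y_iX_i$, and consider the derivation
\[
\theta=[Q+\dd_t,\,ts]=t[Q,s]+\dd t\cdot s
\]
of $\KK[t,\dd t]\otimes\cO(M')[y,z]$. It has degree zero, commutes with the differential, and kills $R$ and the $y_i$. It raises the polynomial degree in $(y,z)$ without raising the degree in $\cO(M')[y,z]$, so it is locally nilpotent. Thus $e^\theta$ is an $R$-linear dg automorphism. It is the identity at $t=0$ and also modulo $(y,z)$.

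We have $L_s\omega'=-\sum\dd y_i\,\dd x^i$. Moreover $L_s\delta\omega'=L_s\dd K'_{(1)}=0$, because $K'_{(1)}$ involves only functions of degree at most one. Therefore $L_\theta\omega'=-\delta(t\sum\dd y_i\,\dd x^i)$. This form is killed by $L_\theta$, so
\begin{equation}\label{eq:flow}
e^{L_\theta}\omega'=\omega'-\delta\Bigl(t\sum\dd y_i\,\dd x^i\Bigr).
\end{equation}

By Lemma \ref{lm:forms}(3), we can fix homogeneous $\KK$-linear maps $u_i\colon Z(M)\to I_M$ that vanish on $Z_0(M)$ and satisfy
\[
\beta-\sum\dd u_i(\beta)\,\dd x^i\in Z_0(M).
\]
Extend them to $\Omega_k\otimes Z(M)$ with Koszul signs. Given $(f,H,\beta)$ in $\Map_1$, extend $f^*$ by $y_i\mapsto u_i(\beta)$ and $z_i\mapsto\delta u_i(\beta)$. Let $F^*$ be the composite of $e^\theta|_{\cO(M')}$ with this extension. By \eqref{eq:flow}, the triple
\[
\Bigl(F,\ H,\ \beta-t\sum\dd u_i(\beta)\,\dd x^i\Bigr)
\]
satisfies \eqref{eq:map1} over $\Omega_k\otimes\KK[t,\dd t]$. The construction is natural in $k$, so it defines a simplicial homotopy. This homotopy starts at the identity, ends in $\Map_0$, and is constant on $\Map_0$.
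\end{proof}

\begin{lm}
The map $\rho$ is a weak equivalence.
\end{lm}

\begin{proof}
Let $B\subset B'$ be finite simplicial sets. Suppose that we are given a map $\sigma\colon B'\to\Map_0$ and a lift $\tau$ of $\sigma|_B$ through $\rho$. We show that $\sigma$ has a lift whose restriction to $B$ is homotopic to $\tau$ over $\Map_0$. Applied to iterated subdivisions of $\partial\Delta^k\subset\Delta^k$, this proves the lemma.

Let $\Omega(B)$ denote Sullivan's algebra of polynomial forms on $B$. The restriction $\Omega(B')\to\Omega(B)$ is surjective \cite{Sul}; let $J$ be its kernel. The map $\sigma$ has a component $\beta\in\Omega(B')\otimes Z_0(M)$. The lift $\tau$ is given by finitely many pairs $p,q\in\Omega(B)\otimes I_M$ with $\beta|_B=\sum\dd p\,\dd q$. Extend these pairs to $B'$. Then $\beta-\sum\dd p\,\dd q$ lies in $J\otimes Z_0(M)$, so
\[
\beta-\sum\dd p\,\dd q=\sum\dd p'\,\dd q'
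\]
for finitely many homogeneous elements $p'\in J\otimes I_M$ and $q'\in I_M$. The degrees of $p'$ and $q'$ are positive and have sum $n-1$. We may therefore assign them to unused pairs of generators of $V_r$, for $r$ large. This gives a lift of $\sigma$. On $B$ we have $p'=0$, so replacing $q'$ by $tq'$ gives a homotopy over $\Map_0$ from $\tau$ to the restriction of this lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) was proved in Section \ref{sec:objects}. Let $\mathcal N$ be the $\infty$-category presented by $\NF_n(U)$. By Quillen's Theorem A \cite[\S4.1.3]{HTT}, the map $|\mathcal N|\to\SA_n(U)$ is an equivalence if, for each object $M'$, the comma category of objects of $\mathcal N$ over $M'$ is weakly contractible. By part (1) we may assume that $M'$ is a normal form.

The classifying space of this comma category is the colimit of the presheaf $\Map(-,M')$ on $\mathcal N$ \cite[\S3.3.4]{HTT}. By Proposition \ref{prop:maps}, this presheaf is a sequential colimit of representable presheaves. A representable presheaf has contractible colimit, so the same holds for $\Map(-,M')$.

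The argument applies unchanged to the strict normal forms, which are closed under $M'\mapsto M'_r$, and to the isotropic categories. The final assertion follows because the functors $\NF_n(U)\to\SA_n(U)$ commute with restriction to affine open subsets.
\end{proof}

Taking connected components in Proposition \ref{prop:maps} shows that no zigzags are needed to compare two models.

\begin{cor}
Two normal forms $M$ and $M'$ are equivalent if and only if there are an integer $r$, a form $H\in\Omega^{n+1}(U)$ and a quasi-isomorphism $f\colon M\to M'\times V_r$ such that
\[
K'-K=\dd H,\qquad f^*(\omega'-\delta b_r)=\omega-\dd H_{(1)}.
\]
\end{cor}

\subsection{Lagrangian quotients}

Theorem \ref{thm:main} accounts for the first two columns of Table \ref{tab}. The third column is the following statement.

\begin{cor}
For $n\ge2$, the subspace of $\SA_n^\iso(U)$ on which the quotient map is Lagrangian is contractible. It is represented by $T^*[n]U$ with $Q=0$.
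\end{cor}

\begin{proof}
The Lagrangian condition says that $C/\cT_U\to\cT_U^\vee[n]$ is a quasi-isomorphism, where $C=C(M)$. Apply Lemma \ref{lm:surgery} with $S=\cT_U$ and $E'=0$, and argue as in Section \ref{sec:objects}. This gives a strict normal form with $K=0$ and tangent complex $\cT_U\oplus\cT_U^\vee[n]$. Its functions lie in degrees divisible by $n$, so $Q=0$. By Lemma \ref{lm:forms}(3), its two-form is determined by its pairing, so it is $M=T^*[n]U$.

In a simplex of $\NF_n^\iso(M,M_r)$, the elements $p$ and $q$ vanish for degree reasons. The remaining map $f$ preserves the perfect pairing with $\cT_U$, so it is the identity. By Proposition \ref{prop:maps}, the space of automorphisms of $M$ is contractible.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Realization of Witt classes}

\begin{prop}\label{prop:realize}
Let $n\ge2$, and let $(E,\phi)$ be a Poincar\'e complex in negative degrees. There is an $n$-shifted symplectic algebroid with zero anchor and isotropic quotient map whose tangent complex is the orthogonal sum of $E$ and $\cT_U\oplus\cT_U^\vee[n]$. Hence every element of $\Witt^{n-2}(U)$ is the class of such an algebroid.
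\end{prop}

\begin{proof}
Give $\mathrm{Sym}_RE^\vee$ the $R$-linear differential induced by that of $E$. Its forms are graded by polynomial weight in $E^\vee$. The construction in Lemma \ref{lm:forms}(2) gives a closed two-form $\omega_0$ of weight two with pairing $\phi$. The form $\delta\omega_0$ is closed, has weight two, and has zero pairing. Hence
\[
\delta\omega_0=\dd\gamma,\qquad\gamma=\tfrac1{n+1}\iota_\xi\delta\omega_0\in\mathrm{Sym}^2E^\vee\otimes\Omega^1(U).
\]
The form $\delta\gamma$ also lies in $\mathrm{Sym}^2E^\vee\otimes\Omega^1(U)$, so it is killed by $\iota_\xi$. It is $\dd$-closed as well, so it vanishes.

Adjoin the bundle $\cT_U$ as generators of degree $n$, with tautological one-form $\lambda$. Define $Q$ on these generators by regarding $\gamma$ as a map $\cT_U\to\mathrm{Sym}^2E^\vee$, so that $\delta\lambda=\gamma$. Then $Q^2=0$ because $\delta\gamma=0$. The form $\omega_0+\dd\lambda$ is killed by both $\dd$ and $\delta$, and has the required pairing. The last assertion follows from Lemma \ref{lm:middle}, since $\cT_U\oplus\cT_U^\vee[n]$ is metabolic.
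\end{proof}

\subsection{Algebroids with no strict model}

Let $n=2m+1\ge3$. As in \eqref{eq:middle}, a Poincar\'e complex $\partial\colon G\to F$ in degrees $[-m-1,-m]$ is the same as a Lagrangian embedding $(\partial,\phi)\colon G\to F\oplus F^\vee$. The isotropy condition is that the bilinear form $\langle\partial g,\phi g'\rangle$ on $G$ is skew-symmetric for even $m$ and symmetric for odd $m$.

\begin{remark}
Near any point of $U$ we can split off an acyclic summand so that $\partial$ vanishes at that point. Then $\phi$ is invertible nearby. So $w$ vanishes locally, and for every $n\ge2$ an $n$-shifted symplectic algebroid on any manifold is locally a twisted symplectic NQ manifold. \qed
\end{remark}

To see that the global obstruction can be nonzero, we use the Cayley transform, as is done for Dirac structures in \cite{Cou}. Let $U$ be a compact $C^\infty$ manifold, and identify $F^\vee$ with $F$ using a metric. Put $\epsilon=1$ for even $m$ and $\epsilon=\sqrt{-1}$ for odd $m$. Isotropy gives
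\[
|(\partial\pm\epsilon\phi)g|^2=|\partial g|^2+|\phi g|^2\qquad(g\in G\otimes\mathbb C).
\]
Since $F$ and $G$ have the same rank, we obtain an automorphism
\[
u=(\partial+\epsilon\phi)(\partial-\epsilon\phi)^{-1}
\]
of $F\otimes\mathbb C$. It defines a class $[u]$ in the topological K-group $\mathrm K^1(U)$, which does not depend on the metric.

\begin{lm}
If $w(G\to F)=0$, then $[u]=0$.
\end{lm}

\begin{proof}
Two equivalent complexes in these degrees become isomorphic, with cohomologous pairings, after adding acyclic two-term complexes with zero pairing. Such summands have $u=1$. Cohomologous pairings are joined by a line segment of Poincar\'e structures. So $[u]$ is invariant under equivalence, and by Lemma \ref{lm:odd} we may assume that $\phi$ is invertible. Scaling $\partial$ to zero then deforms $u$ to $-1$, whose class is zero.
\end{proof}

\begin{ex}
Let $n\equiv3\pmod4$ and $U=S^1$. Take $F$ and $G$ to be trivial line bundles, with $\partial=\cos\vartheta$ and $\phi=\sin\vartheta$. Then $u=e^{2\sqrt{-1}\vartheta}$ is twice a generator of $\mathrm K^1(S^1)\cong\mathbb Z$. \qed
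\end{ex}

\begin{ex}
Let $n\equiv1\pmod4$ with $n\geq5$, and let $U=S^3$ be the group of unit quaternions. Take $F$ and $G$ to be trivial with fibre $\mathbb H$, and let $A$ be the tautological orthogonal automorphism given by left multiplication. The maps $\partial=A+1$ and $\phi=A-1$ define a Lagrangian embedding with $u=A$. Its complexification is the sum of two copies of the standard representation of $\mathrm{SU}(2)$, so $[u]$ is twice a generator of $\mathrm K^1(S^3)\cong\mathbb Z$. \qed
\end{ex}

By Proposition \ref{prop:realize} and Theorem \ref{thm:main}, these examples give, for every odd $n\ge3$, an $n$-shifted symplectic algebroid that is not equivalent to any twisted symplectic NQ manifold on the same base. The graded Dirac structures of Section \ref{sec:dirac} are therefore needed in every odd shift.

\end{document}
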